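# Hidden symmetry and generic bifurcations in networks that are not semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden symmetry determines the generic bifurcations of a homogeneous coupled cell network at a fully synchronous equilibrium, provided that all indirect inputs are first turned into direct inputs. We remove both restrictions. If a network has $N$ cells, each of dimension at least $N$, then in a generic one-parameter family every steady state bifurcation, at any equilibrium, occurs along an absolutely indecomposable representation. This can fail for cells of dimension $N-4$. For larger cells we also determine the generic generalized kernels and center subspaces in $k$-parameter families. The one-parameter result rests on a linear bound in an irreducibility theorem of Helton, Klep and Volčič.

## 1 Introduction

Systems of identical interacting units are often modelled by equations of the form
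$$\dot x_i=(\gamma_f)_i(x;\lambda):=f(x_{\sigma_1(i)},\dots,x_{\sigma_n(i)};\lambda),\qquad 1\le i\le N. \tag{1}$$
Here $x_i\in V=\mathbb R^d$ is the state of cell $i$ and $\lambda\in\mathbb R^k$, $k\geq1$, is a parameter. The network is a collection $\Sigma=\{\sigma_1,\dots,\sigma_n\}$ of maps of $\{1,\dots,N\}$ to itself. We assume that $\sigma_1=\mathrm{id}$, so that each cell feels its own state.

Rink and Sanders [9] found that the monoid $\Sigma'$ generated by $\Sigma$ acts as a hidden symmetry of (1). They proved that a generic one-parameter equivariant steady state bifurcation occurs along an absolutely indecomposable representation, assuming that no indecomposable summand is repeated [9, Theorem 6.2]. Schwenker [10] and Nijholt and Rink [6] removed this assumption. The latter also showed that a summand $U$ occurs in generic $k$-parameter families as a generalized kernel precisely when $K_U\le k$, and as a center subspace precisely when $C_U\le k$. These two numbers are recalled in Section 3. The role of the cell dimension in this theory is studied in [4].

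All these results concern fully synchronous equilibria, and they are generic among *all* equivariant systems. In network terms, $f$ must be allowed to depend on $x_{\sigma(i)}$ for every $\sigma\in\Sigma'$. The linearizations of (1) usually form a proper subspace of the equivariant maps, so the theorems give no information about a generic $f$ in (1). For networks with a single type of arrow, the generic one-parameter problem at a synchronous equilibrium was solved by Golubitsky and Lauterbach [3].

In this paper we treat (1) without adding arrows, and at all of its equilibria. To each equilibrium we attach a monoid representation and an integer $m\le N$. We prove the following for generic $f$ (Theorems 6.1 and 6.3).

- If $k=1$ and $d\ge m$, then the generalized kernel is zero or absolutely indecomposable.
- If $d\ge5(k+1)^2m$, then the generalized kernel has $K_U\le k$ and the center subspace has $C_U\le k$. Every type allowed by these inequalities occurs robustly in families of admissible linear maps.
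- If $\Sigma=\Sigma'$, then both inequalities hold at all equilibria for every $d$.

The condition $d\ge m$ is nearly optimal. For every $m\ge3$ there is a network with $N=m+2$ cells for which the conclusion fails whenever $d\le m-2$. For $m=2$ it can fail when $d=m-1$.

Section 2 constructs the hidden symmetry at an arbitrary equilibrium, and Section 3 collects some representation theory. Sections 4 and 5 contain the geometric core: a degeneration to triangular matrices and an irreducibility theorem for determinants. The genericity theorems are proved in Section 6, and the counterexamples are given in Section 7.

## 2 Hidden symmetry at an arbitrary equilibrium

Write $\pi_i(x)=(x_{\sigma_1(i)},\dots,x_{\sigma_n(i)})$. A point $x\in V^N$ defines a partition $P=P(x)$ of the cells, in which $i$ and $i'$ share a class when $\pi_i(x)=\pi_{i'}(x)$. Let $E_c$ be the coordinate projection of $\mathbb R^N$ belonging to a class $c\in P$, and put $(B_\sigma v)_i=v_{\sigma(i)}$. Then
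$$L:=D_x\gamma_f(x;\lambda)=\sum_{c\in P}\sum_{j=1}^nE_cB_{\sigma_j}\otimes b_{c,j},\qquad b_{c,j}=D_jf(\pi_i(x);\lambda)\ \text{ for } i\in c. \tag{2}$$

**Definition 2.1.** Let $\mathcal E_P$ be the span of the matrices $E_cB_{\sigma_j}$. It contains the identity. Let $\mathcal A_P$ be the algebra that these matrices generate. Let $\Sigma_P$ be the finite monoid that they generate, with the order of multiplication reversed. The *hidden symmetry representation* is
$$W_P=\mathcal A_P^*\otimes V=\{\text{linear maps }X:\mathcal A_P\to V\},\qquad (A_\tau X)(a)=X(\tau a)\quad(\tau\in\Sigma_P).$$
We write $m_P$ for the largest dimension of a simple module of $\mathcal A_P\otimes\mathbb C$.

Every simple module is a composition factor of the faithful module $\mathbb C^N$. Hence $m_P\le N$.

The linear maps of $\mathcal A_P$ that commute with all left multiplications are the right multiplications. The endomorphism algebra of the representation $\mathcal A_P^*$ is therefore $\mathcal A_P$, acting by $(a'X)(a)=X(aa')$. In particular, (2) defines an endomorphism of $W_P$.

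This endomorphism carries the spectral information of the Jacobian. Indeed, the maps
$$\Pi_i:V^N\to W_P,\qquad \Pi_i(v)(a)=(av)_i,$$
satisfy $\Pi_iL=L\Pi_i$. They are jointly injective, and their images span $W_P$. So a vector $v$ lies in the generalized kernel of $L$ exactly when all $\Pi_i(v)$ do, and these images span the generalized kernel in $W_P$. The same holds for center subspaces.

**Remark 2.2.** If $x$ is fully synchronous, then $\Sigma_P=\Sigma'$, because $B_\sigma B_\tau=B_{\tau\sigma}$. The coordinates $X_\sigma=X(B_\sigma)$ identify $W_P$ with a subrepresentation of the representation $V^{\Sigma'}$ of [9]. It is all of $V^{\Sigma'}$ for a fundamental network. For other $x$, the projections $E_c$ split $W_P$ into one space for each class, in the spirit of the quiver symmetries of [8].

**Proposition 2.3.** *If $\Sigma=\Sigma'$ and $P=P(x)$, then $\mathcal E_P=\mathcal A_P$.*

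*Proof.* As $\Sigma$ is closed under composition, $\pi_i(x)=\pi_{i'}(x)$ implies $\pi_{\sigma(i)}(x)=\pi_{\sigma(i')}(x)$. So each $\sigma\in\Sigma$ maps classes into classes. Therefore $E_cB_\sigma E_{c'}B_\tau$ equals $E_cB_{\tau\sigma}$ or $0$. ∎

**Example 2.4.** Our running example is a star. Let $m\ge3$, and take the $N=m+2$ cells $0,1,\dots,m,\infty$. Besides the identity there are input maps $\alpha_j$ and $\beta_j$ for $2\le j\le m$. They satisfy $\alpha_j(1)=j$ and $\beta_j(j)=1$, and they send every other cell to $0$.

Let $P$ have a single class. On $M=\mathrm{span}(e_1,\dots,e_m)$, the maps $B_{\alpha_j}$ and $B_{\beta_j}$ act as the matrix units in positions $(1,j)$ and $(j,1)$. These generate the full matrix algebra, so $M$ is simple, also over $\mathbb C$. On $M'=\mathrm{span}(e_\infty)$ they act as zero. The remaining composition factor has dimension one, so $m_P=m$.

## 3 Representations and multiplicities

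We now pass to an abstract setting. Let $W_0$ be a finite dimensional real representation of any semigroup, and let $\mathcal A=\mathrm{End}(W_0)$. Let $\mathcal E\subset\mathcal A$ be a subspace that contains $1$ and generates $\mathcal A$. Put
$$W=W_0\otimes V,\qquad \mathcal L=\mathcal E\otimes\mathfrak{gl}(V)\subset\mathrm{End}(W),$$
and let $m$ be the largest dimension of a simple $\mathcal A\otimes\mathbb C$-module. Section 2 is the case $W_0=\mathcal A_P^*$.

We view $L\in\mathcal L$ as a $d\times d$ matrix with entries in $\mathcal E$. For any module $M$ it acts on $M^d$, and we denote this operator by $L_M$. For simple complex $M$, these operators are the network multipliers of DeVille and Nijholt [1]. For a tuple $\xi$ of vectors in $M$, we write $\langle\xi\rangle\subset M$ for their linear span.

Decompose $W_0\cong\bigoplus_jW_j^{n_j}$, with the $W_j$ indecomposable and mutually nonisomorphic. The quotient $\mathbb K_j$ of $\mathrm{End}(W_j)$ by its nilpotent elements is $\mathbb R$, $\mathbb C$ or $\mathbb H$. In the first case $W_j$ is called *absolutely indecomposable* [9, Section 4]. It is standard that
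$$\mathcal A/\mathrm{rad}\,\mathcal A\cong\prod_j\mathrm{Mat}_{n_j}(\mathbb K_j),$$
so the simple $\mathcal A$-modules are the right $\mathbb K_j$-vector spaces $S_j=\mathbb K_j^{n_j}$.

**Lemma 3.1.** *The generalized kernel of $L$ in $W$ is isomorphic to $\bigoplus W_j^{u_j}$, where $u_j$ is the $\mathbb K_j$-dimension of the generalized kernel of $L_{S_j}$. The same holds for center subspaces.*

*Proof.* Let $F_j(U)$ be $\mathrm{Hom}(W_j,U)$ modulo the homomorphisms without an equivariant left inverse. This is an additive functor, with $F_j(W_j)=\mathbb K_j$, $F_j(W_i)=0$ for $i\ne j$, and $F_j(W)=S_j^d$. The spectral projection $e$ in question is a real polynomial in $L$, and $F_j(eW)=eS_j^d$. ∎

For $U=\bigoplus W_j^{u_j}$ we define $K_U$, $C_U$ and $\kappa_U$ by adding the following contributions over $j$.

| $\mathbb K_j$ | $K_U$ | $C_U$ | $\kappa_U$ | $S_j\otimes\mathbb C$ |
|---|---|---|---|---|
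| $\mathbb R$ | $u_j$ | $\lceil u_j/2\rceil$ | $u_j$ | $M$ |
| $\mathbb C$ | $2u_j$ | $u_j$ | $2u_j$ | $M\oplus\overline M$ |
| $\mathbb H$ | $4u_j$ | $u_j$ | $2u_j$ | $M\oplus M$ |

The last column is the decomposition into simple complex modules, each of which appears for exactly one $j$. Note that $\kappa_U\le K_U$ and $\kappa_U\le2C_U$. Moreover, $\kappa_U=1$ precisely when $U$ is absolutely indecomposable.

The next lemma is due to Nijholt and Rink [6]. We include a short proof. Dimensions of real sets are always meant in the semialgebraic sense.

**Lemma 3.2.** *In $\prod_j\mathrm{Mat}_{u_j}(\mathbb K_j)$, the nilpotent elements have codimension $K_U$, and the elements with purely imaginary spectrum have codimension $C_U$.*

*Proof.* Consider one factor $\mathrm{Mat}_u(\mathbb K)$, and let $\delta=\dim_{\mathbb R}\mathbb K$. The pairs consisting of a complete flag and a map that is strictly triangular for it form a manifold of dimension $\delta u(u-1)$. Every nilpotent map occurs in such a pair, and one with a single Jordan block determines its flag. This gives codimension $\delta u$.

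For $\mathbb K=\mathbb R,\mathbb C,\mathbb H$, write the elements as complex matrices of size $u,u,2u$ respectively. Their characteristic polynomials with imaginary roots depend on $\lfloor u/2\rfloor,u,u$ real parameters. The complex $s\times s$ matrices with a given characteristic polynomial form a variety of dimension $s^2-s$. So the fibres have real dimension at most $u^2-u$, $2u^2-2u$, $4u^2-2u$, with equality when the roots are distinct. This gives codimension $\lceil u/2\rceil,u,u$. ∎

A *real collection of type $U$* is a family $Y=(Y_j)$ of $\mathbb K_j$-subspaces $Y_j\subset S_j^d$ of dimension $u_j$. A *complex collection* is a family of subspaces $Y_M\subset M^d$, one for each simple complex module $M$. Its *size* is $\sum\dim Y_M$. According to the three cases in the table, $Y_j\otimes\mathbb C$ has the form $Y_M$, $Y_M\oplus Y_{\overline M}$ or $Y_M\oplus Y_M$. Thus a real collection of type $U$ complexifies to a collection of size $\kappa_U$.

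**Definition 3.3.** A real, respectively complex, collection is *observable* if the restriction map
$$\mathfrak{gl}_d(\mathbb R)\to\bigoplus_j\mathrm{Hom}_{\mathbb K_j}(Y_j,S_j^d),\qquad\text{respectively}\qquad\mathfrak{gl}_d(\mathbb C)\to\bigoplus_M\mathrm{Hom}_{\mathbb C}(Y_M,M^d),$$
is surjective.

The second map is the complexification of the first, so the two notions agree. Because $1\in\mathcal E$, we have $\mathfrak{gl}_d(\mathbb R)\subset\mathcal L$. In a network, these are the perturbations of the internal dynamics of the cells.

**Lemma 3.4.** *Choose bases of the $Y_M$ and combine them into one vector $\xi\in\widetilde M^d$, where $\widetilde M=\bigoplus M^{\dim Y_M}$. The collection is observable if and only if $\langle\xi\rangle=\widetilde M$. If it is not observable, then $\langle\xi\rangle$ is not a submodule.*

*Proof.* The first claim holds because $\mathfrak{gl}_d(\mathbb C)\xi=\langle\xi\rangle^d$. If $\langle\xi\rangle$ were a proper submodule, then some nonzero homomorphism from $\widetilde M$ to a simple module $M$ would vanish on it. By Schur's lemma, this would be a linear relation between the basis vectors of $Y_M$. ∎

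## 4 Triangular matrices

In this section and the next we work over $\mathbb C$. Thus $\mathcal A$ is any finite dimensional complex algebra, $\mathcal E\ni1$ is a generating subspace, and $\mathcal L$ is the space of $d\times d$ matrices over $\mathcal E$. The group $GL_d(\mathbb C)$ acts on $\mathcal L$ by conjugation. A subspace $R$ of a module is a submodule precisely when $\mathcal ER=R$.

Fix a finite set $\Lambda\subset\mathbb C$ and numbers $z_1,\dots,z_\ell\in\Lambda$. Let $T\subset\mathcal L$ be the set of lower triangular matrices of the following form:

- for $i\le\ell$, row $i$ has $z_i\cdot1$ on the diagonal and zeros elsewhere;
- for $i>\ell$, row $i$ has $z_i\cdot1$ on the diagonal, with $z_i\in\mathbb C\setminus\Lambda$ arbitrary, and arbitrary entries $L_{ij}\in\mathcal E$ for $j<i$.

This is a Zariski open subset of an affine subspace of $\mathcal L$.

Let $M$ be a module, $L\in T$ and $t\in M^\ell$. For $\mu\in\Lambda$ and $i\le\ell$, put $\xi_i^\mu=t_i$ if $z_i=\mu$ and $\xi_i^\mu=0$ otherwise. Continue recursively by
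$$\xi_i^\mu=(\mu-z_i)^{-1}\sum_{j<i}L_{ij}\xi_j^\mu\qquad(i>\ell). \tag{3}$$
Then $L\xi^\mu=\mu\xi^\mu$. By counting dimensions, the vectors $\xi(L,t):=\sum_\mu\xi^\mu$ fill the sum of the generalized eigenspaces of $L_M$ for the eigenvalues in $\Lambda$.

The following lemma says that each extra row tends to enlarge $\langle\xi\rangle$ until it becomes a submodule. The use of extra rows to produce products of generators is related to Higman's linearization trick, as employed in [5].

**Lemma 4.1.** *Fix $t\in M^\ell$ with $\dim\langle t\rangle=r$, and an integer $\rho$. The set of $L\in T$ for which $\langle\xi(L,t)\rangle$ is not a submodule and has dimension at most $\rho$ has codimension at least $d-\ell-(\rho-r)$ in $T$.*

*Proof.* Let $R_i=\mathrm{span}(\xi_1,\dots,\xi_i)$. It depends only on the first $i$ rows of $L$. For $i\ge\ell$ we have $\langle t\rangle\subset R_i\subset R_d\subset\mathcal A\langle t\rangle$. So if $R_d$ is not a submodule, then none of $R_\ell,\dots,R_d$ is.

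Let $i>\ell$, and fix the first $i-1$ rows so that $R_{i-1}$ is not a submodule. Choose $a\in\mathcal E$ and $j<i$ with $a\xi_j\notin R_{i-1}$. Take $L_{ij}=a$ as the only off-diagonal entry of row $i$. By (3), $-z_i\xi_i\to a\xi_j$ as $z_i\to\infty$. Hence the condition $R_i=R_{i-1}$ defines a proper closed subset of the irreducible variety of possible $i$-th rows.

For $L$ in the set under consideration, $R_i=R_{i-1}$ holds for at least $d-\ell-(\rho-r)$ indices $i>\ell$. There are finitely many choices of these indices. For each choice, counting dimensions row by row gives the bound. ∎

For $\mu\in\mathbb C^q$ let $\Lambda(\mu)=\{0,\pm\mu_1,\dots,\pm\mu_q\}$. Write $G_M(L,\mu)\subset M^d$ for the sum of the generalized eigenspaces of $L_M$ with eigenvalue in $\Lambda(\mu)$.

**Proposition 4.2.** *Let $M$ be a module of dimension $s$. Let $Z\subset\mathcal L\times\mathbb C^q$ be a closed algebraic cone that is invariant under conjugation of $L$. Suppose that for each $(L,\mu)\in Z$ there is a $\xi\in G_M(L,\mu)$ for which $\langle\xi\rangle$ is not a submodule. If $d\ge(h+1)(s+1)$, then $\operatorname{codim}Z>h$.*

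*Proof.* Suppose that an irreducible component $Z'$ has codimension at most $h$. The groups $\mathbb C^*$ and $GL_d(\mathbb C)$ are connected, so $Z'$ is itself a conjugation invariant cone. In particular, it contains the origin. It therefore meets the linear space
$$\Delta=\{(\mathrm{diag}(z_1,\dots,z_d),\mu): z\in\mathbb C^d,\ \mu\in\mathbb C^q\}$$
in codimension at most $h$.

The points of $\Delta$ at which more than $h$ of the $z_i$ lie in $\Lambda(\mu)$ form a finite union of subspaces of codimension $h+1$. So $Z'\cap\Delta$ has a point at which exactly $\ell\le h$ of the $z_i$ lie in $\Lambda(\mu)$. After a permutation, these are $z_1,\dots,z_\ell$.

Form $T$ from these numbers and $\Lambda=\Lambda(\mu)$. The set $\{L\in T:(L,\mu)\in Z'\}$ is nonempty, so it has codimension at most $h$ in $T$. For each $L$ in it there is a $t\in M^\ell$ such that $\langle\xi(L,t)\rangle$ is not a submodule. Necessarily $r=\dim\langle t\rangle$ satisfies $1\le r\le\min(\ell,s-1)$.

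The tuples $t$ of rank $r$ form a variety of dimension $r(\ell+s-r)$. By Lemma 4.1 with $\rho=s-1$, it follows for some such $r$ that
$$h\ge d-\ell-(s-1-r)-r(\ell+s-r)=d+1-(\ell+1)s+(\ell-r)(s-1-r).$$
The right hand side is at least $d+1-(h+1)s\ge h+2$. This is a contradiction. ∎

## 5 Irreducible determinants

For one parameter we need a sharper tool. For a simple module $M$, consider the polynomial $p_M(L)=\det L_M$ on $\mathcal L$. Helton, Klep and Volčič [5, Theorem 3.4] proved that its analogue for monic pencils is irreducible for large $d$, with a bound that is exponential in $\dim M$.

**Theorem 5.1.** *Let $M$ be simple of dimension $s\le d$. Then $p_M$ is irreducible. At a generic point of $\{p_M=0\}$, the kernel of $L_M$ is spanned by a single vector $\xi$, and $\langle\xi\rangle=M$.*

*Proof.* Take $T$ with $\ell=1$ and $\Lambda=\{0\}$. For $L\in T$ and $y\in\mathcal E^d$, let $L^y$ be $L$ with its first row replaced by $y$. Taking a Schur complement gives
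$$p_M(L^y)=(z_2\cdots z_d)^s\det w(y),\qquad w(y)t:=\sum_jy_j\,\xi_j(L,t)\quad(t\in M). \tag{4}$$

*Step 1: for generic $L\in T$, the polynomial $\det w(y)$ is irreducible.* The linear map $y\mapsto w(y)t$ has image $\mathcal E\langle\xi(L,t)\rangle$. Let $Q_e\subset\mathbb P(M)$ be the set of $[t]$ for which this image has dimension $s-e$.

Let $e\ge1$ and $[t]\in Q_e$. Then $\langle\xi\rangle$ is nonzero and proper, so it is not a submodule. It is therefore strictly contained in $\mathcal E\langle\xi\rangle$, and $\dim\langle\xi\rangle\le s-e-1$. By Lemma 4.1, for fixed $t$ this happens in codimension at least
$$(d-1)-(s-e-2)\ge e+1$$
in $T$. Hence, for generic $L$, we have $\dim Q_e\le s-e-2$ for all $e\ge1$. The same lemma with $\rho=s-1$ shows that, for generic $L$, we have $\langle\xi(L,t)\rangle=M$ for generic $t$. Fix an $L$ with both properties.

Let $D=\dim\mathcal E^d$, and consider
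$$I=\{(y,[t])\in\mathcal E^d\times\mathbb P(M):w(y)t=0\}.$$
For $e\ge1$, the part of $I$ over $Q_e$ has dimension at most $(s-e-2)+D-(s-e)=D-2$. The part $I_0$ over the dense open set $Q_0$ is a vector bundle, so it is irreducible of dimension $D-1$. Now $I$ projects onto the hypersurface $H=\{\det w=0\}$. So $H$ is the closure of the image of $I_0$, and is irreducible.

Since $\dim I=\dim H$, the fibre of $I$ over a generic $y\in H$ is finite. Thus $\ker w(y)$ is a line, spanned by some $t$ with $[t]\in Q_0$. Let $\eta$ span the left kernel. The derivative of $\det w$ at $y$ is a nonzero multiple of $y'\mapsto\eta(w(y')t)$. It does not vanish, because $y'\mapsto w(y')t$ is onto. So $\det w$ is not a proper power, and Step 1 is complete.

At a generic point of $I_0$, moreover, the kernel of $L^y_M$ is spanned by $\xi(L,t)$, and $\langle\xi(L,t)\rangle=M$. These properties are open on $\{p_M=0\}$. The second assertion of the theorem will therefore follow from the first.

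*Step 2: $p_M$ is irreducible.* Suppose that $p_M=p_1p_2$ with both factors nonconstant. They are homogeneous. They are also invariant under conjugation, because $PGL_d(\mathbb C)$ is connected and has no nontrivial characters; compare [5, Lemma 2.1].

On the matrices $\mathrm{diag}(z_1,\dots,z_d)$ we have $p_M=(z_1\cdots z_d)^s$. So $p_1$ and $p_2$ restrict to symmetric monomials of positive degree, and they vanish when $z_1=0$. The diagonal part of any $L\in T$ is a limit of conjugates of $L$. Hence $p_1$ and $p_2$ vanish on $T$.

For $L\in T$, the polynomials $y\mapsto p_1(L^y)$ and $y\mapsto p_2(L^y)$ thus vanish at $y=0$. They are not identically zero, by (4) and because $w(1,0,\dots,0)$ is the identity. So $\det w(y)$ is reducible for every $L\in T$, contradicting Step 1. ∎

**Proposition 5.2.** *If $M$ and $M'$ are nonisomorphic simple modules of dimension at most $d$, then $p_M$ and $p_{M'}$ are not proportional.*

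*Proof.* Suppose they are. By comparing degrees, $M$ and $M'$ have the same dimension $s$. Take a generic common zero $L$. By Theorem 5.1, the kernels are spanned by vectors $\xi,\xi'$ with $\langle\xi\rangle=M$ and $\langle\xi'\rangle=M'$. Apply the theorem also to the opposite algebra and the transpose of $L$. It shows that the left kernels are spanned by vectors $\eta,\eta'$ whose components span the duals of $M$ and $M'$.

The derivatives of the two determinants at $L$ are proportional. After scaling $\eta'$, this means that
$$\eta_i(a\xi_j)=\eta_i'(a\xi_j')\qquad\text{for all }a\in\mathcal E\text{ and all }i,j.$$
Let $R\subset M\oplus M'$ be the span of the pairs $(\xi_j,\xi_j')$, and let
$$Q=\{(v,v'):\eta_i(v)=\eta'_i(v')\text{ for all }i\}.$$
Then $R\subset\mathcal ER\subset Q$. Since $R$ projects onto $M$, we have $\dim R\ge s$. Since $Q$ meets $M\oplus0$ trivially, we have $\dim Q\le s$. So $R$ is a submodule of dimension $s$ that projects onto both $M$ and $M'$. Hence $M\cong M'$. ∎

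**Corollary 5.3.** *Suppose that all simple modules have dimension at most $d$. Add the algebraic multiplicities of the eigenvalue $0$ of $L_M$ over all simple $M$. The set of $L$ for which this total is at least $2$ has codimension at least $2$.*

*Proof.* Let $F=\prod_Mp_M$, and let $\partial$ be the derivative in the direction of the identity matrix. The set in question is $\{F=\partial F=0\}$. The polynomial $\partial p_M$ is nonzero and has lower degree than $p_M$. The $p_M$ are pairwise nonproportional irreducible polynomials, so none of them divides $\partial F$. ∎

## 6 Generic bifurcations

We return to the real setting of Section 3. For $L\in\mathcal L$, let $U(L)$ and $U^c(L)$ be its generalized kernel and its center subspace in $W$. Spaces of families carry the Whitney topology.

**Theorem 6.1.** *Let $W_0$ be a finite dimensional real representation of a semigroup, and let $\mathcal E\ni1$ be any subspace that generates $\mathcal A=\mathrm{End}(W_0)$.*

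*i) If $d\ge m$, then an open and dense set of one-parameter families in $\mathcal L$ has $U(L(\lambda))$ zero or absolutely indecomposable for all $\lambda$.*

*ii) If $d\ge5(k+1)^2m$, or if $\mathcal E=\mathcal A$, then an open and dense set of $k$-parameter families in $\mathcal L$ has $K_{U(L(\lambda))}\le k$ and $C_{U^c(L(\lambda))}\le k$ for all $\lambda$.*

*iii) Let $U=\bigoplus W_j^{u_j}$. If $K_U\le k$ and $d\ge km$, then a nonempty open set of $k$-parameter families in $\mathcal L$ has $U(L(\lambda))\cong U$ for some $\lambda$. If $C_U\le k$ and $d\ge5(k+1)^2m$, then the same holds for $U^c$.*

The case $\mathcal E=\mathcal A$ of ii) is the genericity theorem of [6], which contains those of [9] and [10].

For i) and ii) we show that the excluded maps $L$ form a set of codimension greater than the number of parameters. This set is semialgebraic. It is closed by Lemma 3.1 and the upper semicontinuity of multiplicities. Thom's transversality theorem then gives the result. We use repeatedly that the real points of a complex variety have real dimension at most its complex dimension. One preparatory lemma is needed.

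**Lemma 6.2.** *Let $d\ge5(k+1)^2m$. There is an algebraic set $\mathcal N\subset\mathcal L$ of codimension greater than $k$ with the following property. If $L\notin\mathcal N$, then every $L$-invariant real collection of a type with $\kappa_U\le2k+2$, on which $L$ has purely imaginary spectrum, is observable.*

*Proof.* Fix dimensions $(v_M)$ with $\sum v_M\le2k+2$, and take $q=k+1$. Let $Z\subset(\mathcal L\otimes\mathbb C)\times\mathbb C^q$ be the set of $(L,\mu)$ that admit a nonobservable complex collection with $Y_M\subset G_M(L,\mu)$ and $\dim Y_M=v_M$.

The inclusion says that $Y_M$ is annihilated by $\big(L\prod_i(L^2-\mu_i^2)\big)^{md}$. This is a closed condition, and so is nonobservability. As Grassmannians are projective, $Z$ is a closed algebraic set. It is clearly a conjugation invariant cone.

By Lemma 3.4, we may apply Proposition 4.2 to the module $\bigoplus M^{v_M}$, which has dimension $s\le(2k+2)m$. We take $h=2k+1$. This is allowed, because
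$$(2k+2)\big((2k+2)m+1\big)\le5(k+1)^2m.$$
So $\operatorname{codim}Z\ge2k+2$, and the closure of its projection to $\mathcal L\otimes\mathbb C$ has codimension at least $k+1$.

Let $\mathcal N$ be the union of the real points of these closures over all $(v_M)$. On a collection as in the statement, $L$ has at most $k+1$ pairs of nonzero eigenvalues. Its spectrum there lies in some $\Lambda(\mu)$, and the lemma follows. ∎

*Proof of Theorem 6.1.* **i)** By Lemma 3.1, the total multiplicity in Corollary 5.3 equals $\kappa_{U(L)}$. So $\kappa_{U(L)}\le1$ outside a set of codimension at least $2$.

**ii)** First let $d\ge5(k+1)^2m$. The real collections of type $U$ form a product of Grassmannians, of dimension
$$g=\sum_j\dim_{\mathbb R}\mathrm{Hom}_{\mathbb K_j}(Y_j,S_j^d/Y_j).$$
If $Y$ is observable, then the restriction map
$$\mathcal L\to\bigoplus_j\mathrm{Hom}_{\mathbb K_j}(Y_j,S_j^d) \tag{5}$$
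is onto. By Lemma 3.2, the $L$ that preserve $Y$ and are nilpotent on it then have codimension $g+K_U$. Letting $Y$ vary, we find that the $L$ that are nilpotent on some invariant observable collection of type $U$ have codimension at least $K_U$. For imaginary spectrum the bound is $C_U$.

Now let $L\notin\mathcal N$. Suppose that $K_{U(L)}>k$. Inside the generalized kernels of the $L_{S_j}$, build an invariant collection one $\mathbb K_j$-dimension at a time. Stop as soon as its type $U$ has $K_U>k$. Then $\kappa_U\le k+2$.

Suppose instead that $C_{U^c(L)}>k$. The center subspaces of the $L_{S_j}$ have invariant flags with steps of dimension one over $\mathbb C$ and $\mathbb H$, and of dimension at most two over $\mathbb R$. Each step raises $C_U$ by at most one. So there is an invariant collection with $C_U=k+1$, and hence $\kappa_U\le2k+2$.

In both cases the collection is observable by Lemma 6.2. Thus $L$ lies in one of finitely many sets of codimension greater than $k$.

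If $\mathcal E=\mathcal A$, then $\mathcal L$ maps onto $\prod\mathrm{End}_{\mathbb K_j}(S_j^d)$. So (5) is onto for every $Y$, and the same count works for all $d$ without Lemma 6.2.

**iii)** In both cases $d\ge\kappa_Um\geq\dim_{\mathbb R}\bigoplus S_j^{u_j}$. Choose a $d$-tuple of vectors that spans $\bigoplus S_j^{u_j}$ over $\mathbb R$. Read it as $u_j$ vectors in $S_j^d$ for each $j$. These are bases of an observable real collection $Y$ of type $U$.

We claim that some $L_0\in\mathcal L$ vanishes on $Y$ and has generalized kernels exactly $Y$. For each simple complex $M$, Theorem 5.1 and Corollary 5.3 provide a complex $m\times m$ matrix with a zero eigenvalue of total multiplicity one, whose kernel vector lies in $M^m$ and has components spanning $M$. Take a block diagonal sum of $\kappa_U$ suitable such matrices and an identity matrix. It vanishes on its generalized kernels, and these form an observable collection with the same dimensions as the complexification of $Y$.

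Two spanning $d$-tuples of a complex vector space differ by an element of $GL_d(\mathbb C)$. By Lemma 3.4 we may therefore conjugate so that the two collections coincide. The required property thus holds on a nonempty Zariski open subset of the complexification of $\{L\in\mathcal L:L|_Y=0\}$. Such a subset contains a real point $L_0$, which proves the claim.

For $L$ near $L_0$, let $Y(L)$ be the collection of spectral subspaces for the eigenvalues near zero. Identify it with $Y$ through the spectral projection of $L_0$. Then $L|_{Y(L)}$ defines a smooth map $\phi(L)\in\prod\mathrm{End}_{\mathbb K_j}(Y_j)$, as in [9, Lemma 6.3]. Any element $e$ of this product is the restriction of some $c\in\mathfrak{gl}(V)$, and $\phi(L_0+\varepsilon c)=\varepsilon e$. So $\phi$ is a submersion near $L_0$.

The two sets in Lemma 3.2 are cones. They therefore contain submanifolds of codimension $K_U$ and $C_U$ arbitrarily close to zero. Let $Z_K$ and $Z_C$ be their preimages under $\phi$. On $Z_K$ we have $U(L)\cong U$.

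On $Z_C$ there may be further imaginary eigenvalues. But if $C_U\le k$ and $d\geq5(k+1)^2m$, then by the proof of ii), $Z_C$ contains a point $L_1\notin\mathcal N$ with $C_{U^c(L_1)}\le k$. The center subspaces of $L_1$ form an observable collection, by Lemma 6.2. Choose $c\in\mathfrak{gl}(V)$ to be zero on $Y(L_1)$ and the identity on its spectral complement in these center subspaces. For small $\varepsilon\ne0$, the map $L_1+\varepsilon c$ lies in $Z_C$, and $U^c(L)\cong U$ on a neighbourhood of it in $Z_C$.

In each case we have found a submanifold of codimension at most $k$ with the required property. Some $k$-parameter family meets it transversally, and then all nearby families meet it. ∎

We can now treat the nonlinear network (1).

**Theorem 6.3.** *Let $\Sigma$ be any network with $\sigma_1=\mathrm{id}$. There is a residual set of $f\in C^\infty(V^n\times\mathbb R^k,V)$ for which the following holds at every equilibrium $(x;\lambda)$ of (1). Let $P=P(x)$, and let $U,U^c\subset W_P$ be the generalized kernel and center subspace of the linearization.*

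*i) If $k=1$ and $d\ge m_P$, then $U$ is zero or absolutely indecomposable. For $d\geq N$ this applies to all equilibria.*

*ii) If $d\ge5(k+1)^2m_P$, or if $\Sigma=\Sigma'$, then $K_U\le k$ and $C_{U^c}\le k$.*

*iii) If $d\ge5(k+1)^2\dim\mathcal A_P$, then the map $U^c\to V$, $X\mapsto X(1)$, is injective.*

*Proof.* Fix a partition $P$ of the form $P(x)$, with $p$ classes. We first show that the $L\in\mathcal E_P\otimes\mathfrak{gl}(V)$ that violate an applicable assertion lie in a semialgebraic set $\mathcal B$ of codimension greater than $k$. For i) and ii) this follows from the proof of Theorem 6.1 and from Proposition 2.3.

For iii), let $M=\mathcal A_P^*\otimes\mathbb C$ and $q=k+1$. Let $Z$ be the set of $(L,\mu)$ for which $G_M(L,\mu)$ contains a $\xi\ne0$ with $\xi_i(1)=0$ for all $i$. As in Lemma 6.2, this is a closed invariant cone. For such $\xi$, the space $\langle\xi\rangle$ is not a submodule. Otherwise we would have $\xi_i(a)=(a\xi_i)(1)=0$ for all $a$.

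Proposition 4.2 with $h=2k+1$ now shows that the projection of $Z$ has codimension greater than $k$. Since $m_P\le\dim\mathcal A_P$, we may also assume that $C_{U^c}\le k$. Then all imaginary eigenvalues lie in one $\Lambda(\mu)$, and iii) holds off the projection of $Z$.

Next, let $\Omega$ be the set of $(x,\lambda)$ with $P(x)=P$. Such an $x$ is constant on classes, so $\Omega$ is open in a linear space of dimension at most $pd+k$. Choose a cell $i_c$ in each class $c$. The map
$$(x,\lambda)\mapsto\big((\pi_{i_c}(x),\lambda)\big)_{c\in P}$$
embeds $\Omega$ in the manifold of $p$-tuples of *distinct* points of $V^n\times\mathbb R^k$. That manifold has dimension $\nu=p(nd+k)$.

Consider the $p$-fold 1-jets whose source lies in $\Omega$, whose $p$ values vanish, and for which (2) lies in $\mathcal B$. The map $(b_{c,j})\mapsto L$ in (2) is linear and onto $\mathcal E_P\otimes\mathfrak{gl}(V)$. So these multijets form a finite union of submanifolds of codimension at least
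$$(\nu-pd-k)+pd+(k+1)=\nu+1.$$
The multijet transversality theorem [2, Theorem II.4.13] states that the multijet extension of $f$ is transverse to a given submanifold for a residual set of $f$. In codimension greater than $\nu$, transversality means that there is no intersection. As there are finitely many partitions, the theorem follows. ∎

Part iii) has a nonlinear consequence. Consider the fundamental network with only the original inputs,
$$(\Gamma_f)_\tau(X;\lambda)=f(X_{\sigma_1\tau},\dots,X_{\sigma_n\tau};\lambda),\qquad\tau\in\Sigma'.$$
It commutes with the maps $(A_\sigma X)_\tau=X_{\tau\sigma}$. At a synchronous point, $\Pi_{\rm id}$ identifies its phase space with $W_P$, and $X(1)=X_{\rm id}$. When all of $\Sigma'$ is used as input, the reduced vector fields are restricted only by equivariance and their linear part [7]. For large cells, the extra arrows are not needed for this.

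**Corollary 6.4.** *Let $d\ge5(k+1)^2|\Sigma'|$, and let $f$ be generic. Let $X^0=(x_0,\dots,x_0)$ be an equilibrium of $\Gamma_f$ at $\lambda_0$, with linearization $L$ and center subspace $U^c$. Let $r:U^c\times\mathbb R^k\to U^c$ be any smooth equivariant family with $r(0;\lambda_0)=0$ and $D_Xr(0;\lambda_0)=L|_{U^c}$. Then there is a response function $\tilde f(y;\lambda)=f(y;\lambda)+g(y_1;\lambda)$, with the same equilibrium and linearization, such that*
$$\Gamma_{\tilde f}(X^0+X;\lambda)=r(X;\lambda)\qquad\text{for all }X\in U^c.$$

*Proof.* By Theorem 6.3 iii), the map $X\mapsto X_{\rm id}$ on $U^c$ has a linear left inverse $J:V\to U^c$. The map $H(X;\lambda)=r(X;\lambda)-\Gamma_f(X^0+X;\lambda)$ is equivariant, and both $H$ and $D_XH$ vanish at $(0;\lambda_0)$. Put $g(v;\lambda)=H(J(v-x_0);\lambda)_{\rm id}$. For $X\in U^c$ we have $JX_\tau=A_\tau X$. Therefore
$$g(x_0+X_\tau;\lambda)=H(A_\tau X;\lambda)_{\rm id}=H(X;\lambda)_\tau,$$
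which is the required identity. ∎

## 7 Networks with small cells

We finish by showing that a condition on $d$ is necessary in Theorems 6.1 i) and 6.3 i), even at synchronous equilibria.

### The star revisited

Take the network of Example 2.4, with $d\le m-2=N-4$. At a synchronous equilibrium, let $b=D_1f$, and let $b_j$ be the derivative of $f$ with respect to the input $\alpha_j$. Suppose that $bw=0$ for some $w\ne0$. Then $L_{M'}=b$ is singular.

The $m-1$ vectors $b_2w,\dots,b_mw$ in $V$ satisfy a nontrivial relation $\sum t_jb_jw=0$. Put $v_j=t_jw$ for $2\le j\le m$, and $v_i=0$ for the other cells. Then $Lv=0$, so $L_M$ is singular too. By Lemma 3.1, the generalized kernel has two nonisomorphic indecomposable summands.

This happens for an open set of one-parameter families. Let
$$f_0(y;\lambda)=\mathrm{diag}(\lambda,1,\dots,1)\,y_1+y_2.$$
The restriction of $\gamma_{f_0}$ to the synchronous subspace is invertible for $|\lambda|\le\frac12$. So every nearby $f$ has a branch of synchronous equilibria on this interval, and $\det D_1f$ changes sign along it.

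The same computation shows that $\det b$ divides $p_M$. Thus Theorem 5.1 also fails for this module when $d\le\dim M-2$.

### A network with five cells

Take the cells $0,\dots,4$. Besides the identity, take the input maps
$$\sigma_2:1\mapsto1,\ 3\mapsto3,\qquad\sigma_3:1\mapsto2,\ 4\mapsto3,\qquad\sigma_4:2\mapsto1,\ 3\mapsto4,$$
with all unlisted cells sent to $0$.

At a synchronous point, $M=\mathrm{span}(e_1,e_2)$ and $M'=\mathrm{span}(e_3,e_4)$ are simple, also over $\mathbb C$, so $m_P=2$. They are not isomorphic, because $B_{\sigma_2}B_{\sigma_3}$ vanishes on $M'$ but not on $M$.

For $d=1$, the matrices $L_M$ and $L_{M'}$ are transposes of one another, so they become singular together. This occurs for every $f$ near $(1+\lambda)y_1+y_3+y_4$, by the same sign change argument. Hence the condition $d\ge m$ cannot be replaced by $d\ge m-1$ in general.

We have not decided whether $d=m-1$ suffices when $m\ge3$, and we do not claim that the factor $5(k+1)^2$ is optimal.
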